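# One asymptotic cone detects strongly quasi-convex subgroups of combable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jarnevic proved that a finitely generated subgroup H of a finitely generated group G is strongly quasi-convex if and only if its limit is strongly convex in *every* asymptotic cone of G. We show that *one* cone suffices when G is combable, for instance automatic or CAT(0). We also show that if one cone of a combable group has a cut point, then all do. One cone does not suffice for finitely presented groups with polynomial Dehn function. Finally, we construct an elementary amenable group with an infinite strongly quasi-convex subgroup of infinite index.

## 1. Introduction

### Definitions

Let G be a finitely generated group with word metric d, and put |g| = d(1,g). Ultrafilters are non-principal ultrafilters on ℕ. The cone $\mathrm{Cone}^\omega(G)$ is the ultralimit of the spaces (G, d/n), based at o = (1). For H ≤ G, the closed subset $\mathrm{Cone}^\omega_G(H)$ consists of the points represented by sequences in H. A subset T of a cone is *strongly convex* if every arc (injective path) with endpoints in T lies in T.

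A *path in G* is an edge path p in the Cayley graph, with length |p| and endpoints $p_\pm$. It is a *λ-quasi-geodesic* if $|q|\le \lambda d(q_-,q_+)+\lambda$ for every subpath q. A subgroup H is *strongly quasi-convex*, or *Morse*, if for each λ the λ-quasi-geodesics with endpoints in H lie in a bounded neighbourhood of H.

We call G *combable* if there are an integer λ ≥ 1 and λ-quasi-geodesics $\sigma_x$ from 1 to x, for x ∈ G, with the following property.

> **(FT)** For all x and y, the paths $\sigma_x$ and $\sigma_y$ can be traversed simultaneously, with pauses but without backtracking, staying at distance at most λd(x,y).

It is enough to check (FT) for adjacent x and y. No synchronicity, equivariance or consistency under subpaths is required. Automatic groups [E] and CAT(0) groups are combable.

### Previous results

Jarnevic [J, Theorem 1.10] proved that a finitely generated H is Morse if and only if $\mathrm{Cone}^\omega_G(H)$ is strongly convex for all ω. The analogue for quasi-geodesics is in [DMS]. He deduced that if G has an infinite Morse subgroup of infinite index, then all its cones have cut points and G satisfies no law. He also characterized when $\mathrm{Cone}^\omega_G(H)$ is connected for all ω [J, Theorem 1.6].

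There is also a numerical characterization of Morse subgroups. Put f(x) = d(x,H), let π(x) be the set of points of H nearest to x, and define

$$\rho(r)=\max\{d(a,b): a\in\pi(x),\ b\in\pi(y),\ f(x)\le r,\ d(x,y)\le f(x)/2\}.$$

In this formula d(a,b) ≤ 3f(x), so ρ(r) ≤ 3r. Arzhantseva, Cashen, Gruber and Hume [ACGH, Theorem 1.4] proved that

$$H\text{ is Morse}\iff \lim_{r\to\infty}\rho(r)/r=0. \tag{1}$$

Both characterizations need information at every large scale. The strongest results we know that pass from some scales to all scales in this setting are due to Druţu, Spriano and Zbinden.

- Spaces with a bounded quasi-geodesic combing have a weak Morse local-to-global property for paths [DSZ1].
- With an undirected *navigable* path system, there is a local criterion for Morse quasi-geodesics, and a group has cut points in all cones or in none [DSZ2]. They obtain navigability from bounded *geodesic* combings, from *quasi-consistent bicombings*, and from median metrics. The CAT(0) case of the dichotomy was known earlier; see [KR].

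These local criteria concern individual quasi-geodesics. A Morse subgroup need not contain a Morse ray, as ℤ² ≤ ℤ² ∗ ℤ shows.

The dichotomy for cut points was asked for in [DS, Problem 1.17]. It fails for finitely generated groups [OOS] and for finitely presented groups [OO].

### New results

We first refine Jarnevic's theorem to a criterion for each single ultrafilter, valid in all groups.

**Theorem A.** *For any finitely generated G, any H ≤ G and any ω, the set $\mathrm{Cone}^\omega_G(H)$ is strongly convex if and only if $\lim_\omega\rho(Kn)/n=0$ for all K ≥ 1.*

Together with (1), this recovers [J, Theorem 1.10]. Our main result replaces "all ω" in that theorem by "some ω".

**Theorem B.** *Let G be combable with constant λ, and let H ≤ G be finitely generated. There is $r_0$ such that*

$$\rho(R)\le 10^4\lambda^4\,\frac{\rho(r)}{r}\,R+14r\qquad\text{for all } r\ge r_0,\ R\ge0. \tag{2}$$

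*Consequently, the following are equivalent:*

1. *H is strongly quasi-convex.*
2. *$\mathrm{Cone}^\omega_G(H)$ is strongly convex for every ω.*
3. *$\mathrm{Cone}^\omega_G(H)$ is strongly convex for some ω.*
4. *$\liminf_{r\to\infty}\rho(r)/r=0$.*

The subgroup is not assumed to be undistorted or hyperbolic. For hyperbolic G we also obtain a one-cone version of Jarnevic's connectedness theorem (Corollary 3.1).

**Theorem C.** *If one asymptotic cone of a combable group has a cut point, then all its asymptotic cones have cut points.*

This gives the dichotomy of [DS, Problem 1.17] for all combable groups, including all automatic groups, with no navigability assumption. Unlike the main theorem of [DSZ2], it does not produce a Morse element.

The next theorem shows that combability in Theorem B cannot be replaced by finite presentability. By contrast, one cone does detect hyperbolicity of a finitely presented group (Kapovich and Kleiner, appendix to [OOS]).

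**Theorem D.** *There are a finitely presented group G with polynomially bounded Dehn function and an undistorted cyclic subgroup H such that $\mathrm{Cone}^\omega_G(H)$ is strongly convex for some ω, but H is not strongly quasi-convex.*

Finally, Jarnevic's conclusion "G satisfies no law" cannot be replaced by "G is non-amenable".

**Theorem E.** *There is a 2-generated elementary amenable group with an infinite cyclic strongly quasi-convex subgroup of infinite index. All its asymptotic cones have cut points.*

Answering a question of Kleiner, [OOS] constructed a non-virtually-cyclic amenable group with cut points in *some* cone. To our knowledge, no such group was known to have a Morse element, or cut points in all cones.

## 2. A single ultrafilter

**Proof of Theorem A.** Write $T=\mathrm{Cone}^\omega_G(H)$. For a point $x=(x_n)$ of the cone we have $d(x,T)=\lim_\omega f(x_n)/n$. Any choice of $a_n\in\pi(x_n)$ gives a point of T nearest to x. Call such a point a *foot* of x.

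Suppose that $\lim_\omega\rho(Kn)/n>0$ for some K. Choose $x_n,y_n,a_n,b_n$ realizing ρ(Kn), and translate by H so that $a_n=1$. In the cone we obtain points x and y with feet a ≠ b and with d(x,y) ≤ d(x,T)/2. Since d(a,b) ≤ 3d(x,T), we have x ∉ T. A union of geodesics [a,x] ∪ [x,y] ∪ [y,b] therefore meets T only in a and b. It contains an arc from a to b, so T is not strongly convex.

Conversely, suppose that all the limits vanish. If x ∉ T and d(x,y) < d(x,T)/2, then every foot of x equals every foot of y. So the foot is unique and locally constant outside T.

An arc with endpoints in T that leaves T has a subarc meeting T exactly in its endpoints a ≠ b. All interior points x of this subarc have the same foot c, and d(x,c) = d(x,T). Letting x tend to a and then to b gives a = c = b, a contradiction. ∎

We will use two simple lemmas later. The first is standard.

**Lemma 2.1.** *Suppose that $(a_n)$ and $(b_n)$ are joined in $\mathrm{Cone}^\omega(G)$ by a path avoiding $(c_n)$. Then there are paths $p_n$ in G from $a_n$ to $b_n$ with $\lim_\omega|p_n|/n<\infty$ and $\lim_\omega d(c_n,p_n)/n>0$.*

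*Proof.* The path stays at distance at least 3ε from $(c_n)$ for some ε > 0. Choose finitely many points along it, including its endpoints, with consecutive distances less than ε. Join their representatives by geodesics. ∎

**Lemma 2.2.** *Let h ≠ 1 satisfy $|h^m|=m|h|$ for all m ≥ 0. Suppose that $\lim_\omega d(h^{j_n},p_n)/n=0$ whenever $0\le j_n\le N_n$ and $p_n$ is a path from 1 to $h^{N_n}$ with $\lim_\omega |p_n|/n<\infty$. Then $T=\mathrm{Cone}^\omega_G(\langle h\rangle)$ is strongly convex and consists of cut points of the cone.*

*Proof.* The set T is a geodesic line. By Lemma 2.1 and translation by powers of h, any path joining two points of T contains all points of T between them. So each point of T is a cut point, and no arc meets T exactly in its two endpoints. ∎

## 3. Proof of Theorem B

We use the combing to build a retraction towards H, sending x to the place where $\sigma_x$ first leaves a neighbourhood of H. This place is controlled at scale r, however far x is from H.

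Put $n=\lfloor r/(12\lambda^2)\rfloor$. Choose $r_0$ so that, for $r\ge r_0$, we have n ≥ 2 and H is generated by elements of length at most n. Set

$$\delta=3\rho(r)/n\le 72\lambda^2\rho(r)/r .$$

If δ > 1/(2λ), then (2) follows from ρ(R) ≤ 3R. So assume δ ≤ 1/(2λ).

Call f(x) the *level* of x. It changes by at most 1 along an edge. Define

$$S=\{x: n\le f(x)\le 12\lambda^2n\},\qquad U=\{x:f(x)\ge 7\lambda n\}.$$

A path p in S can be cut into at most 3|p|/n + 1 pieces of length at most ⌊n/2⌋. Applying the definition of ρ(r) to each piece gives

$$d(a,b)\le\delta(|p|+n)\qquad\text{for } a\in\pi(p_-),\ b\in\pi(p_+). \tag{3}$$

This has two consequences for a subpath q of any $\sigma_x$.

**(a)** *If q lies in S, then $|q|\le4\lambda(f(q_-)+f(q_+))$.*

Write $F=f(q_-)+f(q_+)$, so F ≥ 2n. By (3), $|q|\le\lambda(F+\delta|q|+\delta n)+\lambda$. Hence |q| ≤ 2λF + n + 2λ ≤ 4λF.

**(b)** *If $f\le12\lambda^2n$ on q and $f(q_\pm)\le n$, then $f\le5\lambda n$ on q.*

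A vertex of level greater than n lies on a subpath in S with both ends at level n. By (a), that subpath has length at most 8λn. So the vertex has level at most n + 4λn.

**Step 1. For every x we have $f\le5\lambda n+\lambda f(x)$ on $\sigma_x$.**

First we show that f ≤ 5λn on $\sigma_h$ for all h ∈ H. This holds for h = 1, since $|\sigma_1|\le\lambda$. Suppose it holds for h, and let h′ ∈ H satisfy d(h,h′) ≤ n. By (FT), f ≤ 6λn on $\sigma_{h'}$, and (b) improves this to 5λn. Since H is generated by elements of length at most n, induction covers all of H.

For general x, apply (FT) to x and a point of π(x).

**Step 2. The retraction.**

For x ∈ U, let e(x) be the first vertex of $\sigma_x$ at level 7λn, and choose P(x) ∈ π(e(x)). Let $q_x$ be the subpath of $\sigma_x$ that ends at e(x) and starts at the last preceding vertex of level n. It lies in S, so $|q_x|\le32\lambda^2n$ by (a). By (b), the part of $\sigma_x$ before $q_x$ has level at most 5λn.

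We claim that

$$x,y\in U,\quad d(x,y)\le n\quad\Longrightarrow\quad d(P(x),P(y))\le34\lambda^2\delta n. \tag{4}$$

Traverse $\sigma_x$ and $\sigma_y$ as in (FT). By symmetry, assume that e(x) is reached no later than e(y). When e(x) is first reached, the other traveller is at a vertex v of $\sigma_y$, not beyond e(y), with d(e(x),v) ≤ λn. Then f(v) ≥ 6λn, so v lies on $q_y$.

Follow a geodesic from e(x) to v, and then follow $q_y$ to e(y). This path lies in S and has length at most 33λ²n. Now (3) gives (4).

**Step 3. If f(x) = 7λn, then d(x,P(x)) ≤ 63λ²n.**

By Step 1, f ≤ 12λ²n on $\sigma_x$. By (b), $\sigma_x$ cannot return to level n after e(x). So its part from e(x) to x lies in S, and by (a) it has length at most 56λ²n. Finally, d(e(x),P(x)) = 7λn.

**Step 4. Conclusion.**

Let p be any path in U with both ends at level 7λn. Cut it into at most |p|/n + 1 pieces of length at most n. By (4) and Step 3,

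$$d(p_-,p_+)\le34\lambda^2\delta(|p|+n)+126\lambda^2n\le34\lambda^2\delta|p|+143\lambda^2n. \tag{5}$$

Now take x, y, a, b as in the definition of ρ(R). If f(x) ≤ 14λn, then d(a,b) ≤ 42λn.

Otherwise, concatenate geodesics [a,x], [x,y] and [y,b]. This path has length at most 3R. Removing its first and last 7λn edges leaves a path to which (5) applies. In both cases,

$$d(a,b)\le102\lambda^2\delta R+157\lambda^2n\le 10^4\lambda^4\frac{\rho(r)}rR+14r .$$

This proves (2).

Conditions 1 and 2 of the theorem are equivalent by (1) and Theorem A. Clearly 2 implies 3, and 3 implies 4 by Theorem A. By (2),

$$\limsup_{R\to\infty}\rho(R)/R\le10^4\lambda^4\liminf_{r\to\infty}\rho(r)/r .$$

So 4 implies 1, by (1). ∎

**Corollary 3.1.** *Let H be a finitely generated subgroup of a hyperbolic group G. If $\mathrm{Cone}^\omega_G(H)$ is connected for one ω, then H is quasi-convex and $\mathrm{Cone}^\omega_G(H)$ is path connected for every ω.*

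*Proof.* The group G is combable and its cones are ℝ-trees. Connected subsets of an ℝ-tree are strongly convex, so Theorem B applies. Strongly convex subsets of a geodesic space are path connected. ∎

**Remark.** Finite generation of H is needed. In the free group F(a,b), the subgroup $H=\langle a^{k!}ba^{-k!}:k\ge1\rangle$ is not quasi-convex. However, geodesics of length less than (k+1)! with endpoints in H stay within k! of H. So $\mathrm{Cone}^\omega_G(H)$ is a subtree whenever ω contains $\{k!\lceil\sqrt k\rceil:k\ge1\}$.

## 4. Proof of Theorem C

The first lemma holds in any group. Its argument is of a type familiar from [DS].

**Lemma 4.1.** *Suppose that some cone X of G has a cut point. For every integer K ≥ 1 there is g ∈ G, with ℓ = |g| ≥ K, such that:*

> **(∗)** *If i ≤ j ≤ k and k − i ≤ K, then every path of length at most Kℓ from $g^i$ to $g^k$ passes within ℓ/K of $g^j$.*

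*Proof.* The group Γ of sequences $(g_n)$ with $|g_n|=O(n)$ acts transitively on X by isometries. So o is a cut point. We use the following observation: if y separates x from z, then y and z lie in the same component of X∖{x}. Indeed, a geodesic from x to z passes through y.

Call γ ∈ Γ *good* if o separates $\gamma^{-1}o$ from γo. To find a good element, choose u, v ∈ Γ such that uo and vo lie in distinct components $X_1$ and $X_2$ of X∖{o}.

Suppose that neither u nor v is good. Then $u^{-1}o\in X_1$ and $v^{-1}o\in X_2$, so o separates $u^{-1}o$ from vo. Translating this statement by u and using the observation gives $uvo\in X_1$. Translating it by $v^{-1}$ gives $(uv)^{-1}o\in X_2$. So uv is good.

Let $\gamma=(g_n)$ be good. For every m ≥ 1, the points $\gamma^mo$ and γo lie in the same component of X∖{o}. Indeed, if this holds for m, then o separates $\gamma^{-1}o$ from $\gamma^mo$. Hence γo separates o from $\gamma^{m+1}o$, and the observation gives the statement for m + 1.

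The same holds for $\gamma^{-1}$. Thus $\gamma^jo$ separates $\gamma^io$ from $\gamma^ko$ whenever i < j < k.

Now $g=g_n$ works for ω-almost every n. Certainly $|g_n|\ge K$ almost surely. Suppose that (∗) failed almost surely. Up to translation there are finitely many triples, so it would fail almost surely for one fixed triple i < j < k. The offending paths would converge to a path from $\gamma^io$ to $\gamma^ko$ avoiding $\gamma^jo$, which is impossible. ∎

A combing turns this local property into a global one.

**Proposition 4.2.** *Let G be combable with constant λ, and suppose that some cone of G has a cut point. For every integer M ≥ 1 there are g ∈ G and D ≥ |g| ≥ 1 such that, for all N ≥ 0:*

1. *$|g^N|\ge(N-1)|g|/(2\lambda)$.*
2. *Every path p from 1 to $g^N$ passes within |p|/M + D of $g^k$, for each 0 ≤ k ≤ N.*

*Proof.* Put R = 8λ²M and K = 3λR. Take g and ℓ from Lemma 4.1, and put η = ℓ/(10λ). Then ℓ ≥ 10λ and ℓ/K ≤ η.

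Say that $\sigma_x$ *visits* $g^j$ at time t if $d(\sigma_x(t),g^j)\le\eta$. Since $\sigma_x$ is a λ-quasi-geodesic:

- two visits to the same $g^j$ differ in time by at most 2λη + λ < ℓ/2;
- visits to $g^j$ and $g^{j+1}$ differ in time by more than ℓ/2 and by at most 2λℓ.

Suppose that $\sigma_x$ visits $g^0,\dots,g^k$ at times $t_0=0,t_1,\dots,t_k$, and let 0 < j < k. Extend the subpath between $t_{j-1}$ and $t_{j+1}$ to $g^{j-1}$ and $g^{j+1}$ by geodesics of length at most η. The resulting path has length at most 5λℓ, so by (∗) it passes within η of $g^j$. The two added geodesics do not.

Hence some visit to $g^j$ lies between $t_{j-1}$ and $t_{j+1}$. By the two bounds above, so does $t_j$. Since $t_0=0$, it follows that $t_{j+1}-t_j>\ell/2$ for all 0 ≤ j < k.

We can therefore define I(x) to be the largest k such that $\sigma_x$ visits all of $g^0,\dots,g^k$. Note that I(1) = 0.

If i ≤ I(y), the part of $\sigma_y$ after its chosen visit to $g^i$ has length at least (I(y) − i)ℓ/2 and at most $\lambda(d(g^i,y)+\eta)+\lambda$. So for all y ∈ G and all i ≥ 0,

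$$I(y)\le i+2\lambda\, d(g^i,y)/\ell+1. \tag{6}$$

Call x *far* if $d(x,g^{I(x)})\ge R\ell$.

**Claim 1.** *If x is far and d(x,y) ≤ Mℓ, then I(y) ≤ I(x) + 1.*

Put k = I(x), and suppose that I(y) ≥ k + 2. Let $\sigma_x$ visit $g^k$ at time t, and let $\sigma_y$ visit $g^{k+2}$ at time τ, with the visit times chosen as above. Since x is far, there is s ≥ t with $d(\sigma_x(s),g^k)=R\ell$.

By (FT), there are times t′ ≤ s′ such that $\sigma_y(t')$ and $\sigma_y(s')$ are within λMℓ of $\sigma_x(t)$ and $\sigma_x(s)$ respectively. Then

$$|t'-\tau|\le\lambda(\lambda M\ell+2\ell+2\eta)+\lambda\le4\lambda^2M\ell,$$

$$s'-t'\ge R\ell-\eta-2\lambda M\ell\ge5\lambda^2M\ell .$$

Hence s′ > τ. Form a path from $g^k$ to $g^{k+2}$ out of five pieces:

1. a geodesic from $g^k$ to $\sigma_x(t)$;
2. the path $\sigma_x$ from time t to time s;
3. a geodesic from $\sigma_x(s)$ to $\sigma_y(s')$;
4. the path $\sigma_y$ backwards from time s′ to time τ;
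5. a geodesic from $\sigma_y(\tau)$ to $g^{k+2}$.

Its length is at most

$$2\eta+\lambda(R+1)\ell+\lambda M\ell+\lambda(R+\lambda M+3)\ell\le K\ell .$$

No piece comes within η of $g^{k+1}$. Pieces 1 and 5 stay at distance at least ℓ − η from it. Piece 2 avoids it by maximality of k. Piece 3 stays at distance at least (R − λM − 1)ℓ. Piece 4 avoids it because every visit of $\sigma_y$ to $g^{k+1}$ precedes τ. This contradicts (∗).

**Claim 2.** *$I(g^N)\ge N$ for all N ≥ 0.*

This is clear for N = 0. Assume it for N, put $x=g^{N+1}$, and suppose that k = I(x) ≤ N.

If x were far, Claim 1 would give N ≤ k + 1. Then $d(x,g^k)\le2\ell<R\ell$, a contradiction. Hence $d(x,g^k)<R\ell$.

Applying (6) with $y=g^N$ and i = k gives N + 1 − k ≤ 2λ(R+1) + 2 ≤ K. Go from $g^k$ to $\sigma_x$ along a geodesic of length at most η, and then follow $\sigma_x$ to x. This path has length at most η + λ(Rℓ + η) + λ ≤ Kℓ. By (∗), $\sigma_x$ visits $g^{k+1}$. This contradicts maximality of k and proves the claim.

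Assertion 1 of the proposition follows from Claim 2 and (6) with i = 0.

For assertion 2 we may assume k ≥ 1. Choose vertices $1=x_0,\dots,x_m=g^N$ on p with consecutive distances at most Mℓ and with m ≤ |p|/(Mℓ) + 1. Let i be least with $I(x_i)\ge k$; it exists by Claim 2. Let j < i be greatest such that $x_j$ is not far; it exists because $x_0$ is not far.

By (6), $I(x_{j+1})\le I(x_j)+2\lambda(R+M)+1$. By Claim 1, $I(x_i)\le I(x_{j+1})+m$. Therefore

$$0<k-I(x_j)\le m+2\lambda(R+M)+1 .$$

Since $x_j$ is not far, $d(x_j,g^k)\le|p|/M+D$, where $D=(R+2\lambda(R+M)+2)\ell$. ∎

**Proof of Theorem C.** Let $g_M$ and $D_M$ be given by Proposition 4.2. Choose M(n) → ∞ so slowly that $D_{M(n)}/n\to0$. Put

$$b_n=g_{M(n)}^{\lfloor n/|g_{M(n)}|\rfloor}.$$

By assertion 1, $n/(2\lambda)-o(n)\le|b_n|\le n$. So in any cone, the points $(b_n^{-1})$ and $(b_n)$ differ from o.

By assertion 2, after a translation, any path $p_n$ from $b_n^{-1}$ to $b_n$ satisfies

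$$d(1,p_n)\le|p_n|/M(n)+D_{M(n)}.$$

By Lemma 2.1, every path in the cone between the two points contains o. Since the cone is locally path connected, o is a cut point. ∎

## 5. Proof of Theorem D

We use a sparse torsion subgroup that is invisible in some cones. This idea comes from the central extensions in [OOS], and it was combined with Higman embeddings in [OO].

**The group.** Let $W=(\mathbb Z/2)\wr\mathbb Z=\langle a,t\rangle$ and $a_i=t^iat^{-i}$. Put $Z=\langle a_{k!}:k\ge1\rangle$. An element involving the lamp $a_i$ has length at least |i|. Hence

$$z\in Z,\quad |z|_W<(k+1)!\quad\Longrightarrow\quad|z|_W\le2\cdot k!+k\le3\cdot k!. \tag{7}$$

Let $A=W_1*_ZW_2$ be the double of W along Z, generated by the two copies of {a,t}. Folding A onto either factor shows that each $W_i$ is isometrically embedded.

The word problem of A is solvable in polynomial time. Indeed, triviality in W and membership in Z can be tested in polynomial time. While a word has at least two syllables and one of them lies in Z, rewrite that syllable in the other alphabet. This preserves the length and reduces the number of syllables. When the process stops, the normal form theorem decides triviality.

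By [BORS], a finitely generated group with word problem in NP embeds without distortion in a finitely presented group with polynomially bounded Dehn function. Let B be such a group for A, with a generating set containing that of A. Define

$$G=\langle B,s_1,s_2\mid [s_1,W_1]=[s_2,W_2]=1\rangle,\qquad h=s_1s_2,\qquad H=\langle h\rangle.$$

Generate G by $s_1$, $s_2$ and the generators of B. The group G is finitely presented, since each $W_i$ is finitely generated.

Killing $s_1$ and $s_2$ gives a 1-Lipschitz retraction θ: G → B. So there is c with $d\le d_A\le cd$ on A. Killing B shows that $|h^m|=2|m|$.

**The Dehn function.** Take a word of length m that is trivial in G and involves some $s_i$. By Britton's lemma it contains a subword $s_i^{\pm1}us_i^{\mp1}$, where u is a word in the generators of B representing an element of $W_i$.

The word u equals a word of length at most cm in the generators of $W_i$. So the two stable letters can be deleted, leaving u in place, using at most $2\,\mathrm{Dehn}_B((c+1)m)+cm$ relators. After at most m/2 deletions we have a trivial word in B of length at most m. The total cost is polynomial in m.

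**H is not Morse.** Each z ∈ Z commutes with h. Using θ, we see that $f(zh^j)=|z|$ and $h^j\in\pi(zh^j)$ for all j. Taking x = z and $y=zh^{\lfloor|z|/4\rfloor}$ gives ρ(|z|) ≥ 2⌊|z|/4⌋. Since Z is infinite, (1) shows that H is not Morse.

**One cone is strongly convex.** Let p be a path from 1 to $h^N$. Its image in the Bass–Serre tree of G passes through the vertices $B,\ s_1B,\ hB,\ hs_1B,\dots,h^NB$, with first visits in this order.

For 0 < i < N, let $u_i$ be the first vertex of p in $h^iB$. Let $v_i$ be the vertex just before p first enters $h^is_1B$. The edge groups give

$$u_i=h^iw_2,\qquad v_i=h^iw_1\qquad\text{for some } w_2\in W_2,\ w_1\in W_1 .$$

These vertices occur in the order $u_1,v_1,u_2,v_2,\dots$, so $\sum_i d(u_i,v_i)\le|p|$.

In the Cayley graph of the amalgam A, every path from $W_1$ to $W_2$ meets Z. So there is z ∈ Z with $d_A(w_1,z)\le c\,d(u_i,v_i)$. Also $|w_1|=|\theta(v_i)|\le|p|$, and hence $|z|_W\le2c|p|$. If 2c|p| < (k+1)!, then (7) gives

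$$d(h^i,v_i)\le c\,d(u_i,v_i)+3\cdot k!. \tag{8}$$

Let ω contain $\{k!\lceil\sqrt k\rceil:k\ge1\}$. Take $n=k!\lceil\sqrt k\rceil$ and suppose that |p| ≤ Cn for a fixed C. Then (8) holds for large k.

Put $m=\lceil\sqrt n\rceil$ and let 0 ≤ j ≤ N. If N − j ≤ m, then $d(h^j,p)\le2m$. Otherwise, some i with j < i ≤ j + m has $d(u_i,v_i)\le Cn/m$. In both cases,

$$d(h^j,p)\le2m+cCn/m+3\cdot k!=o(n).$$

By Lemma 2.2, $\mathrm{Cone}^\omega_G(H)$ is strongly convex. ∎

## 6. Proof of Theorem E

The group is a variant of the amenable lacunary hyperbolic groups of [OOS]. The new ingredient is the estimate (10), which holds at every scale.

**The group.** We will choose finite groups $\mathbb Z/2=F_0\le F_1\le\cdots$ inductively. For 0 ≤ n ≤ ∞, let $L_n$ be generated by elements $a_i$, i ∈ ℤ, subject to the following relations:

> For every integer m with 0 ≤ m ≤ n and every i, the subgroup $\langle a_i,\dots,a_{i+m}\rangle$ satisfies all laws of $F_m$.

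Let $G_n=L_n\rtimes\langle t\rangle$, where $ta_it^{-1}=a_{i+1}$. It is generated by t and the involution $a=a_0$. Put $G=G_\infty$.

For an interval J ⊂ ℤ, deleting the letters $a_i$ with i ∉ J sends defining relators to defining relators. So it defines a retraction $\kappa_J$ of $L_n$ onto $\langle a_i:i\in J\rangle$.

A finitely generated group satisfying all laws of a finite group is finite [N]. So for finite n, the subgroup $E_n=\langle a_0,\dots,a_n\rangle\le L_n$ is finite.

Every defining relator of $L_n$ is a shift of a relation of $E_n$. Therefore $G_n$ is the HNN extension of $E_n$ in which t conjugates $\langle a_0,\dots,a_{n-1}\rangle$ to $\langle a_1,\dots,a_n\rangle$. In particular, $G_n$ is virtually free and so residually finite.

The group $G_n$ depends only on $F_0,\dots,F_n$. Given these, choose a finite quotient $Q_n$ of $G_n$ in which every nontrivial element of length at most 2n² survives. Set $F_{n+1}=F_n\times Q_n$.

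Since $Q_n$ satisfies the laws of $F_m$ for every m > n, the map $G_n\to Q_n$ factors through G. Consequently,

$$\text{a word of length at most }2n^2\text{ that is trivial in }G\text{ is trivial in }G_n. \tag{9}$$

The group $L_\infty$ is locally finite, so G is elementary amenable. Since each $F_m$ contains ℤ/2, the group G maps onto (ℤ/2) ≀ ℤ. So ⟨t⟩ has infinite index in G. The exponent sum of t shows that $|t^m|=|m|$.

**The estimate.** We claim that if p is a path in G from 1 to $t^N$, with N ≥ 0 and |p| ≤ n², then

$$\sum_{j=0}^Nd(t^j,p)\le(n+1)|p|. \tag{10}$$

Let w be the label of p. Since N ≤ |p|, (9) shows that $w=t^N$ in $G_n$. As v runs through the prefixes of w, the cosets $vE_n$ trace a path from $E_n$ to $t^NE_n$ in the Bass–Serre tree of $G_n$. So for each 0 ≤ j ≤ N, some prefix v lies in $t^jE_n$.

While reading w, call the current exponent sum of t the *position*. Then $v=ut^j$ with $u=a_{i_1}\cdots a_{i_s}$, where $i_1,\dots,i_s$ are the positions at which the letters a of v are read. Put J = [j, j+n]. Since $u\in t^jE_nt^{-j}=\langle a_i:i\in J\rangle$, we have $u=\kappa_J(u)$.

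Form a word v′ from v by keeping exactly those letters for which the positions before and after the letter both lie in J. The position first meets J at j. Whenever it leaves J, it returns through the endpoint by which it left. It ends at j. Hence

$$t^jv'=\kappa_J(u)\,t^j=v$$

in $G_n$, and therefore in G.

It follows that $d(t^j,p)\le|v'|$. This is at most the number of letters of w read from a position in [j, j+n]. Each position lies in at most n + 1 of these intervals, so summing over j proves (10).

**Conclusion.** Let p be any path from 1 to $t^N$, let 0 ≤ j ≤ N, and put $D=d(t^j,p)$. Then D ≤ min(j, N − j), and $d(t^{j+i},p)\ge D-|i|$ for all i. So the sum in (10) is at least D². Taking $n=\lceil\sqrt{|p|}\rceil$ gives

$$d(t^j,p)^2\le\bigl(\sqrt{|p|}+2\bigr)|p| .$$

Thus $d(t^j,p)=O(|p|^{3/4})$, and Lemma 2.2 applies for every ω. Every cone of G has cut points, and $\mathrm{Cone}^\omega_G(\langle t\rangle)$ is always strongly convex. By Theorem A and (1), ⟨t⟩ is strongly quasi-convex. ∎
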